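\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sphere}{S^{n-1}}
\newcommand{\Ko}{\mathcal{K}^n_{(o)}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CG}{\widetilde{C}_{G,\psi}}
\newcommand{\Cpq}{\widetilde{C}_{p,q}}
\newcommand{\Cq}{\widetilde{C}_{0,q}}
\newcommand{\Vq}{\widetilde{V}_q}
\newcommand{\ee}{\varepsilon}
\newcommand{\conv}{\mathrm{conv}}

\begin{document}

\title[THE UNIQUENESS PROBLEM FOR DUAL CURVATURE MEASURES]{THE UNIQUENESS PROBLEM FOR $L_p$ DUAL AND GENERAL DUAL ORLICZ CURVATURE MEASURES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pairs $(p,q)\in\R^2$ for which a convex body in $\R^n$ with the origin in its interior is determined by its $L_p$ dual curvature measure. This solves the uniqueness problem of Lutwak, Yang, and Zhang in Euclidean space and in every other $n$-dimensional normed space. Uniqueness was known for $p>q$. We prove that for $p<q$ it fails whenever $q\le n-1$ or $q>n$, while for $n-1<q<n$ it holds precisely when $p\ge p_*(n,q)$, where $p_*(n,q)\in(1,q)$ is given by a one-variable formula and does not depend on the norm. In the plane, this exponent is $q(3-q)/2$. The same threshold gives the exact range of the $L_p$ Brunn-Minkowski inequality for dual volumes of positive order. In particular, for Minkowski addition that inequality holds if and only if $q\le 1$ or $q=n$.

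We also answer a question of Gardner, Hug, Xing, and Ye by proving their uniqueness theorem for general dual Orlicz curvature measures for arbitrary convex bodies, under a weaker hypothesis, and we establish a partial converse.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
A Minkowski problem asks which measures arise from convex bodies by a given construction, and whether the body can be recovered from its measure. For the surface area measure, the Brunn-Minkowski inequality answers the second question: the body is determined up to translation. Lutwak \cite{Lu93} showed that for $p>1$, $p\ne n$, the $L_p$ surface area measure determines the body completely. The dual curvature measures of Huang, Lutwak, Yang, and Zhang \cite{HLYZ} were combined with the $L_p$ surface area measures by Lutwak, Yang, and Zhang \cite{LYZ} in one family, the $L_p$ dual curvature measures $\Cpq(K,Q,\cdot)$. Here $p,q\in\R$, the set $K$ belongs to the class $\Ko$ of convex bodies with the origin in their interiors, and $Q$ is a fixed star body, usually the Euclidean unit ball. The case $q=n$ gives the $L_p$ surface area measures and $p=0$ gives the dual curvature measures. Still more general are the measures $\CG(K,\cdot)$ of Gardner, Hug, Weil, Xing, and Ye \cite{GHWXY}, in which the two powers are replaced by functions $G$ and $\psi$. Existence theorems for these measures can be found in \cite{BorFor, GHWXY, GHXY, HuangZhao}, among many other works. Our subject is the uniqueness problem \cite[Problem~8.2]{LYZ}:

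{\em For which $p$ and $q$ does $\Cpq(K,Q,\cdot)=\Cpq(L,Q,\cdot)$, where $K,L\in\Ko$, imply that $K=L$?}

For $p>q$ the answer is affirmative, and for $p=q$ it is affirmative up to dilation. This was proved by Xi and Zhang \cite{XZ}, after results of Zhao \cite{Zhao} for $p=0$, of Lutwak, Yang, and Zhang \cite[Theorem~8.3]{LYZ} for polytopes, and of Huang and Zhao \cite{HuangZhao} for smooth bodies. For $p<q$ there is no maximum principle. Examples of nonuniqueness are known in parts of this half-plane, for instance when $q=n$ and $0\le p<1$ \cite{CLZ1, CLZ2}, within the ranges $p<0<q$ \cite{LLL} and $q-p>2n$ \cite{CCL}, and when $p=0$ and $q>n$ \cite{XY}. The positive results known to us for $p<q\ne n$ assume that the bodies are symmetric, or that the bodies or their measures are nearly spherical; see \cite{DGL} for a recent account. It appears that uniqueness in all of $\Ko$ had not been proved for a single such pair.

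We solve the problem for all $n\ge2$, all $p,q\in\R$, and every origin-symmetric convex body $Q$. No symmetry or smoothness is required of $K$ and $L$. Define
\begin{equation}\label{pstar}
p_*(n,q)=\begin{cases}
q&\text{if } q\le n-1 \text{ or } q>n,\\[1mm]
\displaystyle q-\min_{k>0}\frac{d}{dk}\left(\int_0^\infty\frac{|1-r|^{q-n}}{(1+kr)^{q}}\,dr\right)^{-1}&\text{if } n-1<q<n,\\[3mm]
1&\text{if } q=n.
\end{cases}
\end{equation}
Our main result, Theorem~\ref{main}, is as follows.

{\em The measure $\Cpq(K,Q,\cdot)$ determines $K\in\Ko$ if and only if $p\ge p_*(n,q)$, up to dilation when $p=q$ and up to translation when $(p,q)=(1,n)$. For every $p<p_*(n,q)$, there are two different polytopes with the same measure.}

Thus uniqueness for $p<q$ occurs only in the strip $n-1<q\le n$. When $n-1<q<n$, we have $1+(n-2)(n-q)<p_*(n,q)<q$, and for $n=2$,
$$p_*(2,q)=q(3-q)/2,\qquad 1\le q\le 2.$$
The threshold jumps at $q=n$, so Lutwak's theorem for $1<p<n$ does not survive any increase of $q$.

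The positive part of the theorem rests on a new inequality for the dual volumes $\Vq$. In Theorem~\ref{BM}, we show that for $p,q>0$,
\begin{equation}\label{LpBM}
\Vq\big((1-\tau)\cdot K+_p\tau\cdot L\big)^{p/q}\ge(1-\tau)\Vq(K)^{p/q}+\tau\Vq(L)^{p/q}
\end{equation}
holds for all $K,L\in\Ko$ and $0<\tau<1$ if and only if $p\ge p_*(n,q)$. Previously, \eqref{LpBM} was known for $q=n$ and $p\ge1$ (see \cite[Section~9.1]{Sch}) and for $p\ge q$ \cite{XZ}. The case $p=1$ has attracted particular attention. For origin-symmetric bodies, it was proved for $q\le n$ by Sadovsky and Zhang \cite{SZ}, confirming a conjecture of Lutwak, and for $n<q\le n+2$ in \cite{Hu, LWZ, Tao}. For general bodies, Li, Wan, and Zhang \cite{LWZ} showed that it fails when $q>n$. Theorem~\ref{BM} settles the remaining range $1<q<n$, where it fails as well.

For the measures $\CG(K,\cdot)$, Gardner, Hug, Xing, and Ye \cite[Theorem~6.5]{GHXY} proved uniqueness under a monotonicity condition corresponding to $p>q$, provided both bodies are polytopes or both have $C^2$ support functions. They asked whether this proviso is needed. Theorem~\ref{comparison} shows that it is not, and weakens their condition. Theorem~\ref{converse} is a partial converse, and Corollary~\ref{orlicz} is an Orlicz uniqueness result outside the monotone range. We do not attempt to classify all pairs $(G,\psi)$.

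As in the work of Colesanti \cite{Col} and of Kolesnikov and Milman \cite{KM}, the infinitesimal form of \eqref{LpBM} is a Poincar\'e inequality. In Section~\ref{poincare-sec} we reduce it to planar sectors with apex at the origin, using the localization method of \cite{GM, KLS}. On a sector, we prove it by means of a supersolution of a Riccati equation, built from the tangent lines of the boundary curve. This construction leads to the integral in \eqref{pstar}, which is studied in Section~\ref{exponent}. For the negative part, we show in Section~\ref{index-sec} that uniqueness would force a certain Morse index to be the same for all polytopes, and in Section~\ref{final} we construct polytopes with different indices. Thin bodies have been used for related counterexamples in \cite{LWZ, Tao}, and cones for Gaussian measure in \cite{NT}. The bodies that make \eqref{pstar} sharp when $n-1<q<n$ are thin, with a conical tip followed by a piece whose profile is a power function and then by a long cylinder.

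\section{Preliminaries and Background}\label{prel}
Throughout, $n\ge2$. We write $o$, $B^n$, and $\sphere$ for the origin, unit ball, and unit sphere of $\R^n$, and $\cH^k$ for Hausdorff measure. Integration over $\sphere$ is with respect to $\cH^{n-1}$ unless another measure is shown. Our general reference for convex bodies is \cite{Sch}.

The support function, radial function, and gauge of $K\in\Ko$ are denoted by $h_K$, $\rho_K$, and $\|\cdot\|_K=1/\rho_K$. A {\em star body} is a compact star-shaped set with positive continuous radial function. Bodies of class $C^\infty_+$ are dense in $\Ko$ in the Hausdorff metric. The gauge of such a body is smooth on $\R^n\setminus\{o\}$, and its Hessian at $x$ is positive semidefinite with kernel $\R x$. For $p>0$, the set $(1-\tau)\cdot K+_p\tau\cdot L$ is the largest convex body whose support function is at most $((1-\tau)h_K^p+\tau h_L^p)^{1/p}$. If $p\ge1$, the latter function is itself the support function.

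For almost all $u\in\sphere$, there is a unique outer unit normal $\alpha_K(u)$ to $K$ at $\rho_K(u)u$. We have $h_K(v)\ge\rho_K(u)\langle u,v\rangle$ for $v\in\sphere$, with equality precisely when $v=\alpha_K(u)$. Hence, for $K,L\in\Ko$ and almost all $u$,
\begin{equation}\label{basic}
\frac{h_K(\alpha_K(u))}{h_L(\alpha_K(u))}\le\frac{\rho_K(u)}{\rho_L(u)}\le\frac{h_K(\alpha_L(u))}{h_L(\alpha_L(u))},
\end{equation}
and equality in either place implies that $\alpha_K(u)=\alpha_L(u)$.

Let $\psi:(0,\infty)\to(0,\infty)$ be continuous, and let $G:(0,\infty)\times\sphere\to\R$ have a continuous, nowhere vanishing derivative $G_t=\partial G/\partial t$. Put $g(t,u)=tG_t(t,u)$. The {\em general dual Orlicz curvature measure} of $K\in\Ko$ is defined by
\begin{equation}\label{defC}
\int_{\sphere}f(v)\,d\CG(K,v)=\frac1n\int_{\sphere}f(\alpha_K(u))\,\frac{g(\rho_K(u),u)}{\psi(h_K(\alpha_K(u)))}\,du
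\end{equation}
for bounded Borel functions $f$. It is weakly continuous in $K$ \cite[Proposition~6.2]{GHWXY}. Replacing $G$ by $-G$ only changes the sign of the measure, so {\em we always assume that $G_t>0$}. We also put $w(tu)=t^{-n}g(t,u)$ for $t>0$ and $u\in\sphere$.

If $Q$ is a star body, $\psi(t)=t^p$, and $g(t,u)=t^q\rho_Q(u)^{n-q}$, then \eqref{defC} defines $\Cpq(K,Q,\cdot)$, and $w(x)=\|x\|_Q^{q-n}$. We usually suppress $Q$. The $q$th {\em dual volume} of $K$ is
\begin{equation}\label{defV}
\Vq(K)=\frac1n\int_{\sphere}\rho_K(u)^qw(u)\,du=\int_{\sphere}h_K(v)^p\,d\Cpq(K,v).
\end{equation}

\subsection{Localization and injective gradients}
We need two known tools. The first is a form of the localization lemma of Lov\'asz and Simonovits; see \cite[Corollary~2.4]{KLS}.

\begin{lemma}\label{needle}
Let $D\subset\R^d$ be a closed ball and let $f_1,f_2$ be continuous on $D$, with $\int_Df_1>0$ and $\int_Df_2=0$. Then there are $a,b\in D$ and an affine function $\ell\ge0$ on $[0,1]$, not identically zero, such that
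$$\int_0^1\ell(\tau)^{d-1}f_1((1-\tau)a+\tau b)\,d\tau>0\quad\text{and}\quad\int_0^1\ell(\tau)^{d-1}f_2((1-\tau)a+\tau b)\,d\tau=0.$$
\end{lemma}

The second is a standard consequence of Morse theory. Results of this kind for gradient maps go back to \v{S}ver\'ak \cite{Sv}.

\begin{lemma}\label{morse}
Let $O\subset\R^m$ be open and connected and let $f\in C^2(O)$ have injective gradient. Then the points at which the Hessian of $f$ is nonsingular are dense in $O$, and the number of positive eigenvalues is the same at all of them.
\end{lemma}

\begin{proof}
The map $\nabla f$ is open by invariance of domain, so density follows from Sard's theorem. For $y\in O$, the function $f_y(x)=f(y+x)-f(y)-\langle\nabla f(y),x\rangle$ has $o$ as its only critical point. The ranks of the critical groups of an isolated critical point are unchanged by $C^1$-small perturbations for which it remains the only critical point in a fixed ball \cite[Theorem~8.8]{MW}. These ranks for $f_y$ are therefore locally constant in $y$, and hence constant. At a nondegenerate critical point, the only nontrivial critical group is the one whose degree is the number of negative eigenvalues \cite[Chapter~8]{MW}.
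\end{proof}

\section{A comparison principle for general dual Orlicz curvature measures}\label{comp-sec}
The hypothesis of \cite[Theorem~6.5]{GHXY} is equivalent to requiring \eqref{mono} below for all $s,t>0$. The next theorem therefore answers the question raised there. The sets used in its proof go back to Aleksandrov and appear in \cite[Lemma~5.1]{Zhao}.

\begin{theorem}\label{comparison}
Suppose that
\begin{equation}\label{mono}
\frac{g(at,u)}{\psi(as)}<\frac{g(t,u)}{\psi(s)}\qquad\text{for } a>1,\ 0<s\le t,\text{ and } u\in\sphere.
\end{equation}
If $K,L\in\Ko$ and $\CG(K,\cdot)\ge\CG(L,\cdot)$, then $K\subset L$. In particular, $\CG(K,\cdot)=\CG(L,\cdot)$ implies that $K=L$.
\end{theorem}

\begin{proof}
Suppose that $a=\max h_K/h_L=\max\rho_K/\rho_L>1$. By \eqref{mono} and compactness, there is a $b\in(1,a)$ such that
\begin{equation}\label{mono2}
g(t,u)\frac{\psi(s/a_1)}{\psi(s)}<g(t/a_2,u)
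\end{equation}
whenever $a_1,a_2\in[b,a]$, $\min h_K\le s\le t\le\max\rho_K$, and $u\in\sphere$. Let $E=\{v\in\sphere:h_K(v)>bh_L(v)\}$, $E_K=\alpha_K^{-1}(E)$, and $E_L=\alpha_L^{-1}(E)$. By \eqref{basic}, up to null sets,
$$E_K\subset\{u\in\sphere:\rho_K(u)>b\rho_L(u)\}\subset E_L.$$
The middle set is open and nonempty, so $E_L$ has positive measure. For almost all $u\in E_K$, we may apply \eqref{mono2} with $s=h_K(\alpha_K(u))$, $t=\rho_K(u)$, $s/a_1=h_L(\alpha_K(u))$, and $t/a_2=\rho_L(u)$. Whether or not $E_K$ is a null set, this gives
$$\int_{E_K}g(\rho_K(u),u)\frac{\psi(h_L(\alpha_K(u)))}{\psi(h_K(\alpha_K(u)))}\,du<\int_{E_L}g(\rho_L(u),u)\,du.$$
By \eqref{defC}, this says that $\int_E\psi(h_L)\,d\CG(K,\cdot)<\int_E\psi(h_L)\,d\CG(L,\cdot)$, a contradiction.
\end{proof}

Condition \eqref{mono} holds for $\Cpq$ when $p>q$. For completeness we also treat the known case $p=q$ (see \cite{XZ}), for any star body $Q$. Suppose that $\widetilde C_{q,q}(K,\cdot)=\widetilde C_{q,q}(L,\cdot)=\mu$. Applying the increasing function $r\mapsto(1-r^{-q})/q$ to the left inequality in \eqref{basic} and using \eqref{defC}, we get
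\begin{equation}\label{diag}
\int_{\sphere}\frac{h_K^q-h_L^q}{q}\,d\mu\le\frac1n\int_{\sphere}\frac{\rho_K^q-\rho_L^q}{q}\,w\,du,
\end{equation}
with logarithms when $q=0$. Both sides change sign when $K$ and $L$ are interchanged, so equality holds and $\alpha_K=\alpha_L$ almost everywhere. The Lipschitz function $\log(\rho_K/\rho_L)$ then has zero gradient almost everywhere, so $K$ and $L$ are dilates.

\section{The critical exponent}\label{exponent}
In this section and the next, $n-1<q<n$ and $Q$ is an origin-symmetric convex body. We put $\beta=n-q$ and $\theta=1-\beta$, so that $\beta,\theta\in(0,1)$ and $w=\|\cdot\|_Q^{-\beta}$. For $k>0$, let
$$T(k)=\left(\int_0^\infty(1+kr)^{-q}|1-r|^{-\beta}\,dr\right)^{-1},\qquad\text{and let}\qquad\lambda_*=\inf_{k>0}T'(k).$$
Then $p_*(n,q)=q-\lambda_*$. For $s\in\R$, let
$$I(s)=\int_0^\infty\frac{|1-sr|^{-\beta}}{(1+r)^{q}}\,dr\qquad\text{and}\qquad J(s)=q\int_0^\infty\frac{r\,|1-sr|^{-\beta}}{(1+r)^{q+1}}\,dr.$$
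Differentiation under the integral sign and a change of variable give
\begin{equation}\label{TIJ}
T(k)=k/I(1/k)\qquad\text{and}\qquad T'(k)=J(1/k)/I(1/k)^2.
\end{equation}

\begin{lemma}\label{Tlemma}
The following statements hold.

\noindent{\rm(i)} $k(k+1)T'(k)=T(k)\,(qk+\theta-T(k))$ for $k>0$.

\noindent{\rm(ii)} $0<\lambda_*<(n-1)\theta\le q-1$, and there is a $k_*>0$ with $T'(k_*)=\lambda_*$ and $2T(k_*)<qk_*+\theta$.

\noindent{\rm(iii)} $J(s)\ge\lambda_*I(s)^2$ for $s>0$ and $J(s)\ge(q-1)I(s)^2$ for $s\le0$.

\noindent{\rm(iv)} If $n=2$, then $\lambda_*=q(q-1)/2$.
\end{lemma}

\begin{proof}
(i) The function $(r-1)|r-1|^{-\beta}(1+kr)^{-q}$ of $r$ equals $-1$ at $0$ and tends to $0$ at infinity. Since $r-1=(1+k)r-(1+kr)$, its derivative is
$$|r-1|^{-\beta}\left((qk+\theta)(1+kr)^{-q}-k(k+1)\,qr(1+kr)^{-q-1}\right).$$
Integration yields $1=(qk+\theta)/T-k(k+1)T'/T^2$.

(ii) Let $A_1=(n-1)k$ and $A_2=\theta(1+k)$. Then $A_1+A_2=qk+\theta$, and (i) becomes
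\begin{equation}\label{factor}
k(k+1)\big(T'-(n-1)\theta\big)=-(T-A_1)(T-A_2).
\end{equation}
We claim that
\begin{equation}\label{Tmax}
T<\max\{A_1,A_2\}\qquad\text{for all } k>0.
\end{equation}
Put $b=1/(1+k)$ and $\delta=1-b$. The substitution $s=1/(1+kr)$ gives
\begin{equation}\label{Tbeta}
\frac{k}{T(k)}=\int_0^1s^{n-2}\left(\frac{|s-b|}{\delta}\right)^{-\beta}ds.
\end{equation}
The mean of $|s-b|$ for the probability density $(n-1)s^{n-2}$ on $[0,1]$ is $\delta+(2b^n-1)/n$. If $b^n<1/2$, this is less than $\delta$, and Jensen's inequality gives $(n-1)k/T>1$, that is, $T<A_1$. If $b^n\ge1/2$, then $\delta<b$ and $b^{n-2}>1/2$. Restricting \eqref{Tbeta} to $|s-b|\le\delta$ and using the convexity of $s^{n-2}$, we get $k/T\ge2b^{n-2}\delta/\theta>\delta/\theta$, that is, $T<A_2$. This proves \eqref{Tmax}.

At $k=\theta/(n-1-\theta)$ we have $A_1=A_2$, so \eqref{factor} and \eqref{Tmax} give $\lambda_*<(n-1)\theta\le\theta+n-2=q-1$. As $k\to0+$, both $k^{-\beta}I(1/k)$ and $k^{-\beta}J(1/k)$ have finite positive limits, so $T'(k)\to\infty$ by \eqref{TIJ}. As $k\to\infty$, the range $r>k/2$ contributes $O(k^{1-q})$ to $I(1/k)$ and $J(1/k)$, and dominated convergence applies on the rest. Since $I(0)=J(0)=1/(q-1)$, we find that $T'(k)\to q-1$. Therefore the positive continuous function $T'$ attains its infimum at some $k_*$. By \eqref{factor}, $(T-A_1)(T-A_2)>0$ at $k_*$, so \eqref{Tmax} implies that $T<\min\{A_1,A_2\}$ there. Hence $2T(k_*)<qk_*+\theta$.

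(iii) For $s>0$ use \eqref{TIJ}, and for $s=0$ equality holds. For $k>0$, let
$$S(k)=\frac{k}{I(-1/k)}=\left(\int_0^\infty\frac{(1+r)^{-q}}{k^{\theta}(k+r)^{\beta}}\,dr\right)^{-1}.$$
As in \eqref{TIJ}, $S'(k)=J(-1/k)/I(-1/k)^2$. The geometric mean $k^\theta(k+r)^\beta$ is concave in $k$, and a weighted harmonic mean of positive concave functions is concave. Thus $S$ is concave. Since $S(k)/k\to q-1$ as $k\to\infty$, we have $S'\ge q-1$.

(iv) If $n=2$, then \eqref{Tbeta} gives $T(k)=\theta(1+k)/(1+k^{-\theta})$, and so
$$T'(k)-\frac{\theta(1+\theta)}2=\frac{\theta\left((1-\theta)+2\theta k^{-1-\theta}-(1+\theta)k^{-2\theta}\right)}{2(1+k^{-\theta})^2}.$$
This is nonnegative by the arithmetic-geometric mean inequality and vanishes at $k=1$. Finally, $\theta=q-1$.
\end{proof}

The next lemma transfers Lemma~\ref{Tlemma}(iii) to the weight $w$. The small gain in the constant will give uniqueness at the endpoint $p=p_*(n,q)$. The representation of $w$ in the proof is familiar from the theory of embeddings in $L_{-\beta}$; see \cite[Chapter~6]{Kol}.

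\begin{lemma}\label{pointwise}
For each $\ee>0$, there is a $\lambda\in(\lambda_*,q-1)$ such that
\begin{equation}\label{crit}
q\,w(x)\int_0^\infty\frac{r\,w(x-re)}{(1+r)^{q+1}}\,dr\ge\lambda\left(\int_0^\infty\frac{w(x-re)}{(1+r)^{q}}\,dr\right)^2
\end{equation}
whenever $x,e\in\R^n$ are linearly independent and the angle between them is at least $\ee$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the plane spanned by $x$ and $e$. Every origin-symmetric planar convex body is a zonoid, so on $\Pi$ the norm $\|y\|_Q$ is a limit of sums of functions $|\langle y,v\rangle|$. Hence $\exp(-\|y\|_Q)$ is positive definite on $\Pi$. It is the characteristic function of the probability density
$$f(\xi)=(2\pi)^{-2}\int_\Pi\cos\langle\xi,y\rangle\exp(-\|y\|_Q)\,dy,\qquad\xi\in\Pi.$$
This formula bounds $f(0)$ from below and $|\nabla f|$ from above, independently of $\Pi$. So there is a $c_1=c_1(Q)>0$ such that $f(\xi)\ge c_1$ for $|\xi|\le c_1$. Under $f$, the variable $\langle\xi,y\rangle$ has a Cauchy distribution with scale $\|y\|_Q$. Since $0<\beta<1$, there is a constant $c_\beta>0$ with
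$$w(y)=c_\beta\int_\Pi|\langle\xi,y\rangle|^{-\beta}f(\xi)\,d\xi\qquad\text{for }y\in\Pi\setminus\{o\}.$$
Let $\sigma$ be the probability measure on $\Pi$ with density $c_\beta|\langle\xi,x\rangle|^{-\beta}f(\xi)/w(x)$, and let $s(\xi)=\langle\xi,e\rangle/\langle\xi,x\rangle$. Then $w(x-re)=w(x)\int|1-sr|^{-\beta}\,d\sigma$, so \eqref{crit} is equivalent to
$$\int J(s)\,d\sigma\ge\lambda\left(\int I(s)\,d\sigma\right)^2.$$
The set $\{s<0\}$ contains an open sector of angle $\ee$, and the density of $\sigma$ on $\{|\xi|\le c_1\}$ is bounded below in terms of $Q$ and $q$. Thus $\sigma(\{s<0\})\ge c_2$ for some $c_2=c_2(Q,q,\ee)\in(0,1)$. The Cauchy-Schwarz inequality and Lemma~\ref{Tlemma}(iii) give
$$\left(\int I(s)\,d\sigma\right)^2\le\int\frac{I(s)^2}{J(s)}\,d\sigma\int J(s)\,d\sigma\le\left(\frac{c_2}{q-1}+\frac{1-c_2}{\lambda_*}\right)\int J(s)\,d\sigma.$$
As $\lambda_*<q-1$, the lemma follows.
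\end{proof}

\section{Poincar\'e and Minkowski inequalities for $n-1<q<n$}\label{poincare-sec}
Let $K\in\Ko$ be of class $C^\infty_+$, let $\varphi=\|\cdot\|_K$, and let $d\mu_K=\varphi^{-q}w\,du$ on $\sphere$. For a smooth function $z$ on $\R^n\setminus\{o\}$ that is homogeneous of degree $0$, define
$$\Gamma(z)(x)=\varphi(x)\max_{\xi\notin\R x}\frac{\langle\nabla z(x),\xi\rangle^2}{\langle D^2\varphi(x)\xi,\xi\rangle}.$$
The maximum may be restricted to unit vectors orthogonal to $x$, so $\Gamma(z)$ is continuous. It is also homogeneous of degree $0$.

\begin{theorem}\label{poincare}
For each $R>1$, there is a $\lambda\in(\lambda_*,q-1)$ with the following property. If $K$ and $z$ are as above, $R^{-1}B^n\subset K\subset RB^n$, and $\int z\,d\mu_K=0$, then
$$\lambda\int_{\sphere}z^2\,d\mu_K\le\int_{\sphere}\Gamma(z)\,d\mu_K.$$
\end{theorem}

\begin{proof}
Take $\lambda$ from Lemma~\ref{pointwise} with $\ee=\operatorname{arccot}(R^2)$. We first prove an inequality on lines, for which the mean of $z$ on $\sphere$ is irrelevant.

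Let $e,e'$ be orthonormal vectors, let $x(t)=te+e'$, and write $\varphi(t)$, $w(t)$, and so on for values at $x(t)$. Then $\varphi''>0$ and $\varphi z'^2/\varphi''\le\Gamma(z)$. The function $\varphi$ has its minimum at some $t_0$, and $|x(t_0)|\le R\varphi(t_0)\le R\varphi(0)\le R^2$. So for $t<t_0$, the angle between $x(t)$ and $e$ is at least $\ee$, and $k=-\varphi'(t)/\varphi(t)>0$. For such $t$, define
$$Y(t)=\int_{-\infty}^t\frac{w(s)\,ds}{(\varphi(t)+\varphi'(t)(s-t))^{q}}=\frac{1}{k\varphi(t)^{q}}\int_0^\infty\frac{w(t-r/k)}{(1+r)^{q}}\,dr.$$
We differentiate the first expression, substitute $s=t-r/k$, and apply \eqref{crit} to the vectors $x(t)$ and $e/k$. The result is
\begin{equation}\label{riccati}
Y'=\frac{w}{\varphi^{q}}+\frac{q\varphi''}{k^2\varphi^{q+1}}\int_0^\infty\frac{r\,w(t-r/k)}{(1+r)^{q+1}}\,dr\ge\frac{w}{\varphi^{q}}+\lambda\frac{\varphi''\varphi^{q-1}}{w}Y^2.
\end{equation}
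Let $t_1\le t_0$ and $z_1=z-z(t_1)$. Completing the square, we deduce from \eqref{riccati} that
$$(Yz_1^2)'\ge\left(z_1^2-\frac{\varphi z'^2}{\lambda\varphi''}\right)\varphi^{-q}w\ge\left(z_1^2-\frac{\Gamma(z)}{\lambda}\right)\varphi^{-q}w.$$
Since $w$ is bounded on the line, $Y(t)=O(1/k)=O(1/(t_0-t))$ as $t\to t_0-$. Hence $Yz_1^2\to0$ as $t\to t_1-$, even when $t_1=t_0$. As $Y>0$, integration gives
\begin{equation}\label{oned}
\lambda\int_\Delta(z-z(t_1))^2\varphi^{-q}w\,dt\le\int_\Delta\Gamma(z)\,\varphi^{-q}w\,dt
\end{equation}
for every interval $\Delta$ with right endpoint $t_1\le t_0$. Replacing $e$ by $-e$, we get \eqref{oned} for intervals with left endpoint $t_1\ge t_0$. Splitting at $t_0$ if necessary, we see that \eqref{oned} holds for every interval $\Delta$, bounded or not, if $t_1$ is the point of its closure nearest to $t_0$. All the integrals converge, since $\varphi^{-q}w=O(|t|^{-n})$. Consequently, the functions
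$$f_1=(\lambda z^2-\Gamma(z))\varphi^{-q}w\qquad\text{and}\qquad f_2=z\varphi^{-q}w$$
have the property that
\begin{equation}\label{lineprop}
\int_\Delta f_2(x(t))\,dt=0\qquad\text{implies}\qquad\int_\Delta f_1(x(t))\,dt\le0.
\end{equation}

Now suppose that the theorem fails, so that $\int_{\sphere}f_1>0$ and $\int_{\sphere}f_2=0$. The integral of $f_2$ over the hemisphere with center $v$ is an odd continuous function of $v$, so it vanishes for some $v$. Replacing $v$ by $-v$ if necessary, we may assume that $f_1$ has positive integral over this hemisphere. Both functions are homogeneous of degree $-n$, so their integrals over the hemisphere equal those over the hyperplane $v+v^\perp$. Take a large ball $D$ in this hyperplane and add a small constant to $z$, which does not affect $\Gamma(z)$, so that $\int_Df_1>0$ and $\int_Df_2=0$. Property \eqref{lineprop} also holds for the new $z$.

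Let $a$, $b$, and $\ell$ be given by Lemma~\ref{needle} with $d=n-1$. If $a=b$, then $z(a)=0$ and so $f_1(a)\le0$, which is impossible. Thus $a$ and $b$ span a plane. It has an orthonormal basis $e,e'$ such that $\ell(\tau)$ is a positive multiple of $\langle(1-\tau)a+\tau b,e'\rangle$. The functions $\langle x,e'\rangle^{n-2}f_i(x)$ are homogeneous of degree $-2$ on this plane. Up to a common positive factor, their integrals over $[a,b]$ therefore equal their integrals over the radial projection of the open segment $(a,b)$ onto the line $\{te+e':t\in\R\}$. This contradicts \eqref{lineprop}.
\end{proof}

\begin{theorem}\label{minkowski}
Let $n-1<q<n$ and $p\ge p_*(n,q)$. If $K,L\in\Ko$, then
\begin{equation}\label{mink}
\int_{\sphere}h_L(v)^p\,d\Cpq(K,v)\ge\Vq(K)^{1-p/q}\,\Vq(L)^{p/q},
\end{equation}
with equality if and only if $K$ and $L$ are dilates.
\end{theorem}

\begin{proof}
Choose $R$ so that $K$ and $L$ lie between $(2/R)B^n$ and $(R/2)B^n$. Let $\lambda$ be as in Theorem~\ref{poincare} and put $p_0=q-\lambda$. Then $1<p_0<p_*(n,q)\le p$.

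Let $K_0$ and $K_1$ be bodies of class $C^\infty_+$ between $R^{-1}B^n$ and $RB^n$. The bodies $K_\tau=(1-\tau)\cdot K_0+_{p_0}\tau\cdot K_1$ have the same properties, and their support functions $h_\tau$ and gauges $\varphi_\tau$ depend smoothly on $\tau\in[0,1]$. The function $\zeta=\partial_\tau\log h_\tau$ is homogeneous of degree $0$ and satisfies $\partial_\tau\zeta=-p_0\zeta^2$. Let $z=\zeta\circ\nabla\varphi_\tau$. The maximum in $\varphi_\tau(x)=\max_v\langle x,v\rangle/h_\tau(v)$ is attained at $v=\nabla\varphi_\tau(x)$, so $\partial_\tau\varphi_\tau=-z\varphi_\tau$. We have $\langle\nabla\zeta(v),v\rangle=0$ and $\nabla z=D^2\varphi_\tau\nabla\zeta$, where $\nabla\zeta$ is evaluated at $\nabla\varphi_\tau$. By the Cauchy-Schwarz inequality for the form $D^2\varphi_\tau$, the second relation gives $\Gamma(z)=\varphi_\tau\langle\nabla\zeta,\nabla z\rangle$. Hence
$$\partial_\tau z=-p_0z^2-\langle\nabla\zeta,\nabla(z\varphi_\tau)\rangle=-p_0z^2-\Gamma(z).$$
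For $V(\tau)=n\Vq(K_\tau)=\int\varphi_\tau^{-q}w\,du$, we obtain $V'=q\int z\,d\mu_{K_\tau}$ and
$$V''=q\int(\lambda z^2-\Gamma(z))\,d\mu_{K_\tau}\le\frac{q\lambda}{V}\left(\int z\,d\mu_{K_\tau}\right)^2=\left(1-\frac{p_0}{q}\right)\frac{V'^2}{V},$$
by Theorem~\ref{poincare} applied to $z$ minus its mean. Thus $V^{p_0/q}$ is concave, so its derivative at $0$ is at least $V(1)^{p_0/q}-V(0)^{p_0/q}$. At $\tau=0$ we have $p_0\zeta=(h_1/h_0)^{p_0}-1$. Using \eqref{defC}, and then letting $K_0\to K$ and $K_1\to L$, we arrive at
$$\left(\frac1{\Vq(K)}\int_{\sphere}\left(\frac{h_L}{h_K}\right)^{p_0}d\Cq(K,\cdot)\right)^{1/p_0}\ge c,\qquad\text{where}\quad c=\left(\frac{\Vq(L)}{\Vq(K)}\right)^{1/q}.$$
By Jensen's inequality, this remains true with $p$ in place of $p_0$, which is \eqref{mink}.

Since $p>p_0$, equality in \eqref{mink} forces $h_L(\alpha_K(u))=ch_K(\alpha_K(u))$ for almost all $u$. Then $\rho_L\le c\rho_K$ by \eqref{basic}, and $\Vq(L)=\Vq(cK)$ yields $L=cK$. Conversely, dilates give equality by \eqref{defV}.
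\end{proof}

The Minkowski problem in \cite{GHWXY, GHXY} prescribes $\CG(K,\cdot)$ only up to a constant factor. The next result gives uniqueness for that problem once the dual volume is fixed. It applies, for example, to any sum of powers $t^p$ with $p\ge p_*(n,q)$.

\begin{corollary}\label{orlicz}
Let $n-1<q<n$ and $G(t,u)=t^q\rho_Q(u)^{n-q}/q$, and suppose that $\psi(t)/t^{p_*(n,q)}$ is nondecreasing. If $K,L\in\Ko$, $\Vq(K)=\Vq(L)$, and $\CG(K,\cdot)$ is a multiple of $\CG(L,\cdot)$, then $K=L$.
\end{corollary}

\begin{proof}
Let $p=p_*(n,q)$, $\chi(t)=\psi(t)/t^p$, and $\mu=\CG(K,\cdot)$. By \eqref{mink} and \eqref{defV},
$$\int(h_L^p-h_K^p)\chi(h_K)\,d\mu\ge0\qquad\text{and}\qquad\int(h_K^p-h_L^p)\chi(h_L)\,d\mu\ge0.$$
The sum of the two integrands is nonpositive, so equality holds in \eqref{mink}. Thus $K$ and $L$ are dilates with the same dual volume.
\end{proof}

\section{An index for polytopes}\label{index-sec}
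We return to general $G$ and $\psi$, now assuming that $g_t=\partial g/\partial t$ and $\psi'$ exist and are continuous. Define $q_G(tu)=tg_t(t,u)/g(t,u)$ and $p_\psi(s)=s\psi'(s)/\psi(s)$. For the measure $\Cpq$, these are the constants $q$ and $p$.

Let $U=\{u_1,\dots,u_m\}\subset\sphere$ be a set not contained in a closed hemisphere. For $h\in[0,\infty)^m$, let
$$P(h)=\{x:\langle x,u_i\rangle\le h_i\text{ for all }i\}\qquad\text{and}\qquad F_i=\{x\in P(h):\langle x,u_i\rangle=h_i\}.$$
The set $\Omega_U$ of those $h\in(0,\infty)^m$ for which every $F_i$ is a facet is open and convex, and contains $(1,\dots,1)$. Let $s_{ij}$ be the sine of the angle between $u_i$ and $u_j$, and define
$$\nu_i=h_i\int_{F_i}w\,d\cH^{n-1},\quad c_i=h_i\int_{F_i}(q_G-p_\psi(h_i))\,w\,d\cH^{n-1},\quad\omega_{ij}=\frac{h_ih_j}{s_{ij}}\int_{F_i\cap F_j}w\,d\cH^{n-2},$$
where $i\ne j$ and $\omega_{ij}=0$ if $u_i=-u_j$. By \eqref{defC}, the measure $n\CG(P(h),\cdot)$ consists of the masses $\nu_i/\psi(h_i)$ at the points $u_i$. With $P=P(h)$, $h\in\Omega_U$, we associate the quadratic forms
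$$\cE_P(z)=\sum_{i<j}\omega_{ij}(z_i-z_j)^2\qquad\text{and}\qquad\cA_P(z)=\sum_ic_iz_i^2-\cE_P(z)$$
on $\R^m$. Let $i_+(P)$ and $i_0(P)$ be the numbers of positive and of zero eigenvalues of $\cA_P$.

We shall use an elementary continuity property. Suppose that $P(h^0)$ has interior points and that $F_i$ and $F_j$ are facets of it. Then $F_i$, and the $\cH^{n-2}$-integral of a continuous function over $F_i\cap F_j$, are continuous in $h$ at $h^0$. The only exception is for the integral, when $F_i\cap F_j$ is $(n-2)$-dimensional and lies in a third one of the hyperplanes. Indeed, at relative interior points of these faces all the other constraints are strict, while intersections of smaller dimension contribute nothing in the limit. The exception cannot occur in $\Omega_U$, since an $(n-2)$-face lies in exactly two facets.

\begin{lemma}\label{index}
Suppose that $P\mapsto\CG(P,\cdot)$ is injective on the polytopes in $\Ko$. Then there is an integer $\kappa$ such that
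\begin{equation}\label{kappa}
i_+(P)\le\kappa\le i_+(P)+i_0(P)
\end{equation}
for every polytope $P\in\Ko$.
\end{lemma}

\begin{proof}
Fix $U$ first. When $h_j$ increases, $j\ne i$, the face $F_i\cap F_j$ moves in the hyperplane of $F_i$ with speed $1/s_{ij}$. Hence $h_j\,\partial\nu_i/\partial h_j=\omega_{ij}$. Also, the derivative of $\nu_i(ah)$ at $a=1$ is $h_i\int_{F_i}q_Gw\,d\cH^{n-1}$. In the coordinates $\log h_j$, these are continuous derivatives in $m$ independent directions. So $\nu_i\in C^1(\Omega_U)$, and
$$h_i\frac{\partial\nu_i}{\partial h_i}=c_i+p_\psi(h_i)\nu_i-\sum_{j\ne i}\omega_{ij}.$$
As $\omega_{ij}=\omega_{ji}$ and $\Omega_U$ is convex, there is an $f\in C^2(\Omega_U)$ with $\partial f/\partial h_i=\nu_i/h_i$. In the coordinates $y_i=\int_1^{h_i}\psi(s)s^{-1}\,ds$, we find that
\begin{equation}\label{hess}
\frac{\partial f}{\partial y_i}=\frac{\nu_i}{\psi(h_i)}\qquad\text{and}\qquad\sum_{i,j}\frac{\partial^2f}{\partial y_i\partial y_j}\psi(h_i)\psi(h_j)z_iz_j=\cA_P(z).
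\end{equation}
The gradient of $f$ in these coordinates is injective by assumption. By Lemma~\ref{morse} and the continuity of eigenvalues, \eqref{kappa} holds on $\Omega_U$ for some integer $\kappa(U)$.

It remains to prove that $\kappa(U\cup\{u_0\})=\kappa(U)$ for each unit vector $u_0\notin U$, since then $\kappa(U)=\kappa(U\cup U')=\kappa(U')$ for all $U$ and $U'$. Choose $h\in\Omega_U$ so that $\cA_P$ is nondegenerate, where $P=P(h)$. Let $F$ be the face of $P$ with outer normal $u_0$, so $\dim F\le n-2$. For small $\ee>0$, the additional constraint $\langle x,u_0\rangle\le h_0=h_P(u_0)-\ee$ produces a polytope $P'$ with one more facet $F_0$. We mark the quantities belonging to $P'$ by primes, and put $W=\sum_{j\ge1}\omega_{0j}'$.

As $\ee\to0$, we have $c_0'=O(\cH^{n-1}(F_0))\to0$. Moreover, $W$ is at least a fixed multiple of the $\cH^{n-2}$-measure of the relative boundary of $F_0$. So $c_0'/W\to0$, by the isoperimetric inequality if $n\ge3$ and trivially if $n=2$. The coefficient $c_0'-W$ of $z_0^2$ in $\cA_{P'}$ is therefore negative, and $i_+(P')$ is the number of positive eigenvalues of the form
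\begin{equation}\label{schur}
\max_{z_0}\cA_{P'}(z_0,z)=\sum_{i\ge1}c_i'z_i^2-\sum_{1\le i<j}\left(\omega_{ij}'+\frac{\omega_{0i}'\omega_{0j}'}{W}\right)(z_i-z_j)^2+\frac{c_0'W}{W-c_0'}\,\bar z^2,
\end{equation}
where $\bar z=\sum_j\omega_{0j}'z_j/W$. We claim that \eqref{schur} tends to $\cA_P(z)$, which will finish the proof. The last term tends to $0$, and $c_i'\to c_i$. If $\dim F<n-2$, then $W\to0$ and $\omega_{ij}'\to\omega_{ij}$, so the claim holds. Otherwise $F=F_1\cap F_2$, say. Then $\omega_{12}'=0$, $\omega_{ij}'\to\omega_{ij}$ for all other pairs with $i,j\ge1$, and $\omega_{0j}'\to0$ for $j\ge3$. The relation $s_{12}u_0=s_{02}u_1+s_{01}u_2$ implies that $s_{12}h_P(u_0)=s_{02}h_1+s_{01}h_2$, and therefore
$$\frac1{\omega_{01}'}+\frac1{\omega_{02}'}\to\frac{s_{01}h_2+s_{02}h_1}{h_P(u_0)h_1h_2\int_Fw\,d\cH^{n-2}}=\frac1{\omega_{12}}.$$
Thus $\omega_{01}'\omega_{02}'/W\to\omega_{12}$, and the claim holds again.
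\end{proof}

As a first application, we obtain a partial converse to Theorem~\ref{comparison}. Note that \eqref{mono} holds if $q_G(x)<p_\psi(s)$ for all $0<s\le|x|$.

\begin{theorem}\label{converse}
Suppose that for some $t_0>0$ we have $q_G(x)<p_\psi(t_0)$ whenever $|x|=t_0$. If $P\mapsto\CG(P,\cdot)$ is injective on the polytopes in $\Ko$, then $q_G(x)\le p_\psi(s)$ for all $0<s\le|x|$. In other words, \eqref{mono} holds with weak inequality.
\end{theorem}

\begin{proof}
If $P$ is close to $t_0B^n$, then all $c_i<0$ and $\cA_P$ is negative definite. So $\kappa=0$ in Lemma~\ref{index}. Suppose that $q_G(x)>p_\psi(s)$, where $0<s\le|x|$. Choose a hyperplane through $x$ at distance $s$ from $o$, and in it an $(n-1)$-simplex $F_1$ on which $q_G>p_\psi(s)$. Move the other facets of $\conv(\{o\}\cup F_1)$ outward by $\ee$ to get a simplex $P\in\Ko$. As $\ee\to0$, each $\omega_{1j}$ tends to $0$, while $c_1$ has a positive limit. Hence $i_+(P)\ge1$ for small $\ee$, contradicting \eqref{kappa}.
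\end{proof}

\section{The uniqueness problem for $L_p$ dual curvature measures}\label{final}
In this section $Q$ is an origin-symmetric convex body, $w=\|\cdot\|_Q^{q-n}$, and
\begin{equation}\label{Apq}
\cA_P(z)=(q-p)\sum_i\nu_iz_i^2-\cE_P(z).
\end{equation}
We need two families of polytopes. In the first, all facets but one pass close to the origin.

\begin{lemma}\label{corner}
Let $p<q$.

\noindent{\rm(i)} If $p<1$, there is a polytope $P\in\Ko$ with $i_+(P)=n+2$.

\noindent{\rm(ii)} If $p>1$, there is a simplex $P\in\Ko$ with $i_+(P)=1$ and $i_0(P)=0$.
\end{lemma}

\begin{proof}
Let $U$ consist of $-e_1,\dots,-e_n$, the vector $v=(e_1+\dots+e_n)/\sqrt n$, and, in case (i) only, $-v$. Start with the $h$ whose entry at $v$ is $1$ and whose other entries are $0$, so that $P(h)$ is a simplex with a vertex at $o$. We raise the zero entries to small positive values one at a time, treating $-v$ last. At each stage, the face $F_j$ about to be moved is a facet containing $o$, and each $F_i$ with $h_i>0$ is a facet. At each stage, define $\cA$ by \eqref{Apq}, using only the indices with $h_i>0$. Initially, $\cA$ is a positive form in one variable.

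Suppose that $\cA$ is nondegenerate, raise $h_j$ from $0$ to $\ee$, and let $\ee\to0$. The continuity property in Section~\ref{index-sec} applies to all $F_i\cap F_l$ that enter the new form, since the only hyperplane that may fail to carry a facet is $v^\perp$, and it then meets $P(h)$ only in $o$. We have $\nu_j/\ee\to\int_{F_j}w\,d\cH^{n-1}$. The limit is finite if $q>1$ (use dominated convergence) and infinite if $q\le1$ (use Fatou's lemma). Also,
$$\frac1\ee\sum_{i\ne j}\omega_{ij}\to\sum_{i\ne j,\ h_i>0}\frac{h_i}{s_{ij}}\int_{F_i\cap F_j}w\,d\cH^{n-2}<\infty.$$
In the nonzero terms, $h_i/s_{ij}$ is the distance from $o$ to the affine hull of $F_i\cap F_j$. If $q>1$, we can decompose $F_j$ into pyramids with apex $o$ and use the homogeneity of $w$ to see that the sum equals $(q-1)\int_{F_j}w\,d\cH^{n-1}$.

Now replace $z_j$ by $z_j/\sqrt{\nu_j}$. The coefficient of $z_j^2$ in the new form tends to
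$$q-p-\max\{q-1,0\}=\min\{1,q\}-p,$$
the mixed coefficients $2\omega_{ij}/\sqrt{\nu_j}$ are $O(\sqrt\ee)$, and the remaining terms tend to $\cA$. So for small $\ee$ the new form is nondegenerate and has gained one eigenvalue, with the sign of $\min\{1,q\}-p$. Both statements follow by induction.
\end{proof}

The second family consists of thin polytopes.

\begin{lemma}\label{thin}
If $q>1$, $q\ne n$, and $p<p_*(n,q)$, there is a polytope $P\in\Ko$ with $i_+(P)\ge2$.
\end{lemma}

\begin{proof}
Since $q>p$, it suffices to find $P$ and $z$ with
\begin{equation}\label{goal}
\cE_P(z)<(q-p)\min_{c\in\R}\sum_i\nu_i(z_i-c)^2,
\end{equation}
for then $\cA_P$ is positive definite on the plane spanned by $z$ and $(1,\dots,1)$.

Write $x=(t,y)\in\R\times\R^{n-1}$. We have $\nu_i=q\int_{\conv(\{o\}\cup F_i)}w\,dx$ and $\omega_{ij}=h_j\,\partial\nu_i/\partial h_j$. So these numbers for the image of $P$ under $(t,y)\mapsto(t,\ee y)$ are $\ee^{n-1}$ times those for $P$ computed with the weight $w(t,\ee y)$. As $\ee\to0$, this weight tends to a positive multiple of $|t|^{q-n}$. The convergence is locally uniform on $\{t\ne0\}$, and on all of $\R^n$ if $q>n$. In view of Fatou's lemma, it is therefore enough to verify \eqref{goal} for the weight $|t|^{q-n}$, provided that for $q<n$ the $(n-2)$-faces $F_i\cap F_j$ with $z_i\ne z_j$ do not meet $\{t=0\}$. An infinite $\nu_i$ is allowed, and forces $c=z_i$ in \eqref{goal}.

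Fix a simplex $D\subset\R^{n-1}$ with the origin in its interior. Let $\varphi(s)=\max_i(a_is+b_i)$ be positive on $\R$, where $a_0<\dots<a_l$, $a_0<0<a_l$, and $b_i\ge0$. Suppose that the $i$th term is the maximum on the interval from $s_i$ to $s_{i+1}$, where $-\infty=s_0<s_1<\dots<s_{l+1}=\infty$. Let
$$P=\{(t,y):a_it+b_i\|y\|_D\le1\text{ for }i=0,\dots,l\}.$$
We give all facets arising from the $i$th inequality the same value $z_i$, and from now on write $\nu_i$ for the sum over these facets. After division by $(n-1)\cH^{n-1}(D)$, we have
\begin{equation}\label{model}
\nu_i=\int_{s_i}^{s_{i+1}}\varphi(s)^{-q}|s|^{q-n}\,ds\quad\text{and}\quad\cE_P(z)=\sum_{i=1}^l\varphi(s_i)^{1-q}|s_i|^{q-n}\frac{(z_i-z_{i-1})^2}{a_i-a_{i-1}}.
\end{equation}
The first formula follows by using $s=t/\|y\|_D$ and $y$ as coordinates. For the second, note that dilating the $i$th group of hyperplanes by $\exp(\tau)$ moves $s_i$ at the rate $\varphi(s_i)/(a_i-a_{i-1})$ at $\tau=0$. (If $q<n$, the weight may be truncated near $t=0$ for this computation.)

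{\em Case 1: $q>n$.} Take $\varphi(s)=1+|s|$ and $z=(0,1)$. Then $s_1=0$, so $\cE_P(z)=0$ and \eqref{goal} holds.

{\em Case 2: $1<q\le n-1$.} Take $\varphi(s)=\max\{1-s,s/a\}$, where $a>0$, and $z=(0,1)$. Then $s_1=a/(1+a)$, and \eqref{model} gives
$$\nu_0=\infty,\qquad\nu_1=\frac{a^qs_1^{1-n}}{n-1},\qquad\cE_P(z)=\frac{a^qs_1^{1-n}}{1+a}.$$
So \eqref{goal} holds for large $a$.

{\em Case 3: $n-1<q<n$.} Let $k=k_*$ be as in Lemma~\ref{Tlemma}(ii), and put $T=T(k)$ and $\gamma=qk+\theta-T$. Then $\gamma>T$. Define
$$\Phi(s)=\begin{cases}1+k(1-s)&\text{if }s\le1,\\ s^{-k}&\text{if }s\ge1,\end{cases}\qquad Z(s)=\begin{cases}1&\text{if }s\le1,\\ s^{-\gamma}&\text{if }s\ge1.\end{cases}$$
The function $\Phi$ is convex and continuously differentiable. By the definition of $T$ and direct integration,
$$\int_{\R}Z^2\Phi^{-q}|s|^{q-n}\,ds=\frac1T+\frac1{\gamma-T}\quad\text{and}\quad\int_1^\infty\frac{Z'^2}{\Phi''}\Phi^{1-q}s^{q-n}\,ds=\frac{\gamma^2}{k(k+1)(\gamma-T)}.$$
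By Lemma~\ref{Tlemma}(i), the second integral divided by the first equals
$$\frac{\gamma T}{k(k+1)}=T'(k)=\lambda_*<q-p.$$
Hence, for some large $M$, the function $Z_M=Z-M^{-\gamma}$ satisfies
\begin{equation}\label{trunc}
\int_1^M\frac{Z_M'^2}{\Phi''}\Phi^{1-q}s^{q-n}\,ds<(q-p)\int_{-\infty}^MZ_M^2\Phi^{-q}|s|^{q-n}\,ds.
\end{equation}
Take a partition $1=r_0<\dots<r_N=M$. Let $\varphi$ be the maximum of the tangent lines of $\Phi$ at $r_0,\dots,r_N$, the constant $M^{-k}$, and the function $s/a$, where $a>M^{k+1}$. All break points of $\varphi$ are positive. Put $z_i=Z_M(r_i)$ for $i\le N$ and $z_{N+1}=z_{N+2}=0$. The sums $\cE_P(z)$ and $\sum\nu_iz_i^2$ do not depend on $a$. By \eqref{model}, they tend to the two integrals in \eqref{trunc} as the mesh tends to $0$. Fix a partition for which $\cE_P(z)<(q-p)\sum\nu_iz_i^2$. As $a\to\infty$,
$$\nu_{N+1}=M^{kq}\int_M^{aM^{-k}}s^{q-n}\,ds\to\infty,$$
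because $q-n>-1$. So the minimum in \eqref{goal} tends to $\sum\nu_iz_i^2$, and \eqref{goal} holds for large $a$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $n\ge2$, let $Q$ be an origin-symmetric convex body in $\R^n$, let $p,q\in\R$, and let $p_*(n,q)$ be given by \eqref{pstar}.

\noindent{\rm(i)} Suppose that $p\ge p_*(n,q)$ and that $K,L\in\Ko$ satisfy $\Cpq(K,Q,\cdot)=\Cpq(L,Q,\cdot)$. If $p=q$, then $K$ and $L$ are dilates. If $(p,q)=(1,n)$, they are translates. In all other cases, $K=L$.

\noindent{\rm(ii)} If $p<p_*(n,q)$, there are polytopes $P\ne P'$ in $\Ko$ with $\Cpq(P,Q,\cdot)=\Cpq(P',Q,\cdot)$.
\end{theorem}

\begin{proof}
(i) For $p>q$, use Theorem~\ref{comparison}, and for $p=q$, the argument following \eqref{diag}. For $q=n$ and $1\le p<n$, the statement is the classical uniqueness theorem for surface area measures and its $L_p$ version \cite{Lu93}. There remains the case $n-1<q<n$ and $p_*(n,q)\le p<q$. By \eqref{defV} and \eqref{mink},
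$$\Vq(L)=\int_{\sphere}h_L^p\,d\Cpq(K,\cdot)\ge\Vq(K)^{1-p/q}\Vq(L)^{p/q},$$
so $\Vq(L)\ge\Vq(K)$. By symmetry, the dual volumes are equal. Thus equality holds in \eqref{mink}, and $K=L$.

(ii) Suppose that there are no such polytopes, and let $\kappa$ be as in Lemma~\ref{index}. Applying \eqref{kappa} to a simplex, we see that $\kappa\le n+1$. Since $p<p_*(n,q)\le q$, Lemma~\ref{corner}(i) shows that $p\ge1$. Then $q>1$ and $q\ne n$, so $\kappa\ge2$ by Lemma~\ref{thin}. Lemma~\ref{corner}(ii) now excludes $p>1$. Hence $p=1$.

Consider for a moment the weight $1$, and mark the corresponding quantities for a polytope $P$ by bars. By \eqref{hess}, the form $(n-1)\sum\bar\nu_iz_i^2-\bar\cE_P(z)$ is the second derivative of the volume of $P(h)$ in the direction $(h_iz_i)_i$. By the Brunn-Minkowski inequality, it is nonpositive on the hyperplane $\sum\bar\nu_iz_i=0$. It is positive at $(1,\dots,1)$, and by translation invariance its kernel has dimension at least $n$. So it is nonnegative on a subspace of dimension $n+1$.

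Now take $P$ close to $Q$. Then $w$ is uniformly close to $1$ on $\partial P$, so $\nu_i$ and $\omega_{ij}$ differ from $\bar\nu_i$ and $\bar\omega_{ij}$ by factors uniformly close to $1$. If $q<n$, it follows that $\cA_P(z)=(q-1)\sum\nu_iz_i^2-\cE_P(z)$ is negative definite on a hyperplane. Then $\kappa\le1$, a contradiction. If $q>n$, it follows that $\cA_P$ is positive definite on a subspace of dimension $n+1$, so $\kappa=n+1$.

In the latter case, \eqref{kappa} shows that $\cA_P$ is positive semidefinite for every simplex $P\in\Ko$. We may take $f(h)=\int_{P(h)}w\,dx$ in \eqref{hess}, so this function is convex on $\Omega_U$ whenever $U$ has $n+1$ elements. Apply this to the simplices $\{(t,y):t\le a,\ \|y\|_D\le\ee(b+t)\}$, where $a,b>0$ and $D$ is as in the proof of Lemma~\ref{thin}. Their support numbers are linear in $(a,b)$. Dividing by $\ee^{n-1}$ and letting $\ee\to0$, we conclude that
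$$(a,b)\mapsto\int_{-b}^a(b+t)^{n-1}|t|^{q-n}\,dt$$
is convex on $(0,\infty)^2$. But as $(a,b)\to(1,0)$, the determinant of its Hessian tends to
$$(q-1)\frac{(n-1)(n-2)}{q-2}-(n-1)^2=\frac{(n-1)(n-q)}{q-2}<0.$$
This contradiction completes the proof.
\end{proof}

\begin{theorem}\label{BM}
Let $Q$ be an origin-symmetric convex body and let $p,q>0$. Then \eqref{LpBM} holds for all $K,L\in\Ko$ and $0<\tau<1$ if and only if $p\ge p_*(n,q)$. If $n-1<q<n$ and $p\ge p_*(n,q)$, equality holds if and only if $K$ and $L$ are dilates. In particular, for $q>0$, the inequality
$$\Vq(K+L)^{1/q}\ge\Vq(K)^{1/q}+\Vq(L)^{1/q}$$
holds for all $K,L\in\Ko$ if and only if $q\le1$ or $q=n$.
\end{theorem}

\begin{proof}
Let $M=(1-\tau)\cdot K+_p\tau\cdot L$. Since $h_K(v)\ge\rho_K(u)\langle u,v\rangle$ and similarly for $L$, we have $\rho_M^p\ge(1-\tau)\rho_K^p+\tau\rho_L^p$. For $p\ge q$, the case treated in \cite{XZ}, inequality \eqref{LpBM} thus follows from the reverse Minkowski inequality in $L_{q/p}$. For $q=n$ and $p\ge1$, it is the inequality of Brunn, Minkowski, and Firey. If $n-1<q<n$ and $p\ge p_*(n,q)>1$, then \eqref{defV} and \eqref{mink} give
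\begin{align*}
\Vq(M)&=\int_{\sphere}\big((1-\tau)h_K^p+\tau h_L^p\big)\,d\Cpq(M,\cdot)\\
&\ge\Vq(M)^{1-p/q}\big((1-\tau)\Vq(K)^{p/q}+\tau\Vq(L)^{p/q}\big),
\end{align*}
with equality precisely when $K$ and $L$ are dilates of $M$.

Conversely, suppose that \eqref{LpBM} always holds. For $h,h'\in\Omega_U$, the $L_p$ combination of $P(h)$ and $P(h')$ is contained in $P(h'')$, where $(h_i'')^p=(1-\tau)h_i^p+\tau(h_i')^p$. Let $f(h)=\int_{P(h)}w\,dx=(n/q)\Vq(P(h))$. Then $f^{p/q}$ is locally concave in the coordinates $h_i^p$, so the Hessian of $f$ in these coordinates is nonpositive on the hyperplane orthogonal to its gradient. By \eqref{hess}, $i_+(P)\le1$ for every polytope $P\in\Ko$. By Lemmas~\ref{corner}(i) and~\ref{thin}, this is impossible if $p<p_*(n,q)$.

The last statement follows because $p_*(n,q)\le1$ exactly when $q\le1$ or $q=n$.
\end{proof}

The convexity and symmetry of $Q$ are essential in the proof of Theorem~\ref{main} only when $n-1<q<n$ or $p=1$. For an arbitrary star body, the limiting weight in Lemma~\ref{thin} may have different constant factors for $t>0$ and $t<0$, but this does not affect Cases~1 and~2. Therefore Theorem~\ref{main} holds for every star body $Q$ when $q\notin(n-1,n)$ and $p\ne1$. We have not determined the threshold for general star bodies when $n-1<q<n$.

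\end{document}
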